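\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\di}[1]{\,\mathrm d#1}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
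\allowdisplaybreaks[1]

\title{Homogenization through Topological Changes:\\
Nonlinear Elasticity of a Confluent Osmotic Tissue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planar tissue of cells of size $\e$ that fill the plane and are separated by solute-impermeable membranes moving by curvature and osmotic pressure.
The solute is well mixed in each cell, and the tension between two cells is the distance between their fixed labels.
The cells need not be arranged on a lattice. They may travel macroscopic distances and exchange neighbors.
We prove that, as $\e\to0$, the tissue follows the gradient flow of an explicit nonlinear elastic energy, with the optimal error $O(\e)$, on every time interval on which that flow is smooth.
Existence of the microscopic evolution on this whole interval, through all topological changes, is part of the result.
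For irrotational data the limit is a parabolic Monge--Amp\`ere equation, and the result holds for every finite time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cell whose membrane lets the solvent pass but retains the solute swells or shrinks until osmotic pressure balances surface tension.
Eden \cite{Eden} recently homogenized a medium of many such cells on a short time interval, during which each cell stays close to its initial shape and away from all others.
Contact, large deformations and topological changes lie outside that theory.
In a tissue or a foam, all three are the rule. Cells share their membranes, a swelling region pushes its surroundings away, and the cells make room by exchanging neighbors.
One then expects a different kind of effective law, in which the medium itself moves as an elastic body against the friction of the solvent, as in the theory of swelling gels \cite{TanakaFillmore}.
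This paper derives such a law from the free-boundary problem in two dimensions.

\paragraph{Microscopic model and effective equations.}
Each cell $E_i(t)$ carries a fixed amount $m_i$ of solute and a fixed label $a_i\in\R^2$.
The membrane $\Gamma_{ij}$ between $E_i$ and $E_j$ has tension $\sigma_{ij}=|a_i-a_j|$.
With normal velocity $V$ and curvature $H$ measured out of $E_i$, the problem is
\begin{equation}\tag{$P_\e$}\label{Peps}
 V=-H+\frac{u_i-u_j}{\sigma_{ij}}\quad\text{on }\Gamma_{ij}(t),\qquad
 u_i=\frac{m_i}{|E_i(t)|},
\end{equation}
and the tensions balance at every junction.
If the labels form a triangular lattice of spacing $\e$, then until the first neighbor exchange this is an ordinary hexagonal foam with equal tensions and angles of $120^\circ$.
In that case \eqref{Peps} is the membrane law of \cite{Eden}, with fast diffusion inside the cells (cf.\ \cite{LPP}), observed over times that are longer by the factor $\e^{-2}$.
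General labels describe disordered tissues.

The limit is expressed through the label field $a(t,x)$ and the concentration $u(t,x)$.
Write $\nabla a=R_{-\theta}U$, where $R_\theta$ is the rotation by $\theta$ and $U$ is symmetric and positive definite. Then
\begin{equation}\tag{$P_0$}\label{P0}
 \partial_ta+(\nabla a)v=0,\qquad
 \partial_tu+\dive(uv)=0,\qquad
 Uv=\dive\bigl(\cof U-uI\bigr).
\end{equation}
In terms of the deformation $X(t,\cdot)=a(t,\cdot)^{-1}$, its gradient $F=\nabla X$, and the time-independent solute density $m=(u\circ X)\det F$, this reads
\begin{equation}\label{eq:lagrange}
 \cof\bigl(\sqrt{FF^T}\bigr)\,\partial_tX=\dive\,\partial_FW,\qquad
 W=\sqrt{|F|^2+2\det F}-m\log\det F .
\end{equation}

Theorem~\ref{thm:existence} provides a solution of \eqref{Peps} on every interval $[0,T]$ on which \eqref{P0} has a smooth solution, once $\e$ is small.
Theorem~\ref{thm:hom} shows that labels, concentrations, velocities and stresses converge at the rate $\e$.
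Neither theorem requires small data or a periodic microstructure, and the limit does not depend on how the labels are arranged.
Corollary~\ref{cor:global} gives a class of large data for which $T$ is arbitrary, and an example in which the number of newly created membranes is of order $\e^{-2}$.

\paragraph{Previous results and relation to the literature.}
Homogenization with a free microscopic geometry has been carried out for spherical grains \cite{GahnPop,WiedemannPeter,GPPW,EdenHoefer} and, in \cite{Eden}, for separated inclusions that change shape.
The last work is our starting point.

For curvature flow of networks, short-time existence and curvature estimates go back to \cite{BronsardReitich,MNT}. The formulation in terms of tangent angles appears in \cite{KinderlehrerLiu}.
Restarting from a multiple junction is treated in \cite{INS}, and weak solutions in \cite{KimTonegawa,LauxOtto}. As in \cite{LauxOtto}, our mobilities are the inverse tensions.
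These works keep the number of cells fixed.

The labels are Maxwell's reciprocal figure of the network \cite{Maxwell}.
They are a paired calibration in the sense of \cite{LawlorMorgan}, and they underlie the tension-network description of epithelia \cite{Noll}.
The static elasticity of the honeycomb was computed by Princen \cite{Princen}, and its independence of the distribution of cell sizes was found in \cite{KRP}.
Rigorous derivations of elasticity from atomistic models, such as \cite{OrtnerTheil}, keep the lattice intact.
The equation arising for irrotational data is Krylov's \cite{Krylov}. With straight membranes, our result is close to the convergence of crystalline motion to Gauss curvature flow \cite{UshijimaYagisita}.
We know of no earlier continuum limit for a network of curved interfaces that moves by curvature and changes its topology.

\paragraph{Analytical strategy and main contributions.}
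Force balance makes the angle $\omega$ between $a_j-a_i$ and the normal of $\Gamma_{ij}$ a continuous function on the network. This function solves a heat equation there. We use this in three ways.
\begin{itemize}
\item[$(i)$] We construct solutions by a time discretization in which clusters of nearby junctions are replaced by power diagrams.
The curvature estimate needs no lower bound on the edge lengths, so any number of neighbor exchanges is allowed as long as the cells do not become thin.
\item[$(ii)$] We prove a relative energy inequality whose constant does not depend on the labels, the shapes or the topology.
It follows the idea of the tilt-excess method of \cite{FHLS}. Here, however, the comparison solution has no interfaces, and a term linear in the tilt remains.
We remove it by an explicit corrector on the product of physical space and label space. No cell problem has to be solved.
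\item[$(iii)$] We show that the cells do not become thin.
On small scales the label field is almost an optimal transport map, and Caffarelli's iteration \cite{Caffarelli} can be run down to the scale $\e$, in the spirit of the large-scale regularity theories \cite{AvellanedaLin,GHO}.
\end{itemize}

\paragraph{Limitations and outlook.}
The results are two-dimensional, the solute is well mixed, and the initial tissue is well prepared.
The rule $\sigma_{ij}=|a_i-a_j|$ for new membranes is essential.
If new membranes had the same tension as old ones, each exchange would release energy, and one would expect a plastic limit.
We do not prove uniqueness for \eqref{Peps}, but the error estimate holds for every solution.
Finite diffusivity in the cells, three dimensions, and the passage from separated to touching cells are not treated.

\section{Notation, model, and main results}\label{sec:setting}

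We write $J=R_{\pi/2}$, $\nabla^\perp=J\nabla$, and $(\nabla a)_{kl}=\partial_la_k$. The divergence of a matrix is taken row by row.
For symmetric $U$ we have $\cof U=(\tr U)I-U$ and $J\cof U=UJ$.
We fix a lattice $\mathbb L\subset\R^2$ and put $\Omega=\R^2/\mathbb L$.
The word \emph{periodic} always refers to this macroscopic lattice.
Sums and integrals without a domain extend over one period.

\subsection{Microscopic model and solution concept}

Let $\{a_i\}$ be a locally finite periodic set of labels and $e_{ij}=(a_j-a_i)/\sigma_{ij}$.

\begin{definition}[Tissue]\label{def:tissue}
A \emph{tissue} is a family of closed Jordan domains $E_i$ with disjoint interiors that cover $\R^2$, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item Translating a label by an element of $\mathbb L$ translates its cell by the same vector.
\item $\Gamma=\bigcup_i\partial E_i$ is a locally finite graph whose edges are $H^2$ arcs. At its vertices, the \emph{junctions}, all cells have angles in $(0,\pi)$.
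\item There is a continuous periodic function $\omega\colon\Gamma\to\R$ such that, on each edge $\Gamma_{ij}$, the normal pointing out of $E_i$ is $n=R_\omega e_{ij}$.
\end{enumerate}
\end{definition}

On $\Gamma_{ij}$ we put $\tau=Jn$ and let $s$ be the arclength in the direction $\tau$.
Then $n_s=\omega_s\tau$, $\tau_s=-\omega_sn$, and $H=\omega_s$. We define
\[
 \mathrm d\mu=\sigma_{ij}\di s,\qquad p=\frac{u_i-u_j}{\sigma_{ij}},\qquad V=-\omega_s+p .
\]
The quantities $n,\tau,\partial_s,p,V$ change sign when $i$ and $j$ are exchanged.
The functions $a_\e$ and $u_\e$ equal $a_i$ and $u_i$ on $E_i$.

Around a junction, the vectors $\sigma_{ij}n=R_\omega(a_j-a_i)$ add up to zero. Hence the outgoing unit tangents $\mathbf t$ satisfy the force balance
\begin{equation}\label{eq:balance}
 \textstyle\sum\sigma\,\mathbf t=0 .
\end{equation}
Conversely, at a triple junction whose cells and labels have the same cyclic orientation, \eqref{eq:balance} says that $R_\omega$ is continuous.
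We will also use that, for $f$ periodic, continuous on $\Gamma$ and $H^1$ on each edge, and for a periodic family of $C^1$ functions $\Phi_i$,
\begin{equation}\label{eq:loop}
 \sum_{\text{edges}}\int_{\Gamma_{ij}}\partial_s\bigl(f(\Phi_i-\Phi_j)\bigr)\di s
 =\sum_i\oint_{\partial E_i}\partial_s(f\Phi_i)\di s=0 .
\end{equation}

\begin{definition}[Microscopic solution]\label{def:solution}
A family of tissues indexed by $t\in[0,T]$ solves \eqref{Peps} if $\omega$ and $\mu(\Omega)$ are bounded, $\int_0^T\!\int\omega_s^2\di\mu\di t<\infty$, and the following identities hold in integrated form between any two times.
For all $i$ and all $\varphi\in C^1([0,T]\times\R^2)$,
\begin{equation}\label{eq:weak1}
 \ddt\int_{E_i}\varphi\di x=\int_{E_i}\partial_t\varphi\di x+\oint_{\partial E_i}V\varphi\di s .
\end{equation}
For all $G\in C^2([0,T]\times\Omega\times\R)$, evaluated at $(t,x,\omega)$,
\begin{equation}\label{eq:weak2}
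 \ddt\int G\di\mu=\int\Bigl(\partial_tG+Vn\cdot\nabla_xG+G\,\omega_sV-\omega_s\,\partial_s[\partial_\omega G]\Bigr)\di\mu .
\end{equation}
\end{definition}

Identity \eqref{eq:weak1} says that $V$ is the normal velocity.
For $G$ independent of $\omega$, \eqref{eq:weak2} is Brakke's formulation with equality.
A classical solution satisfies \eqref{eq:weak2} for all $G$. Indeed, the normal time derivative of $\omega$ is $-V_s=\omega_{ss}$, and the junction terms cancel by \eqref{eq:balance} and by $\sum\sigma V=\sum\sigma p=0$.

\subsection{Assumptions and main results}

We fix $K\ge1$ and assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A1} \emph{(Labels.)} Distinct labels have distance at least $\e$, and every disc of radius $K\e$ contains a label.
\item\label{A2} \emph{(Macroscopic solution.)} $(a,u)$ is a smooth solution of \eqref{P0} on $[0,T]$. Each $a(t,\cdot)$ is an orientation-preserving diffeomorphism, $u>0$, and $a-x$, $u$, $\theta$ are periodic.
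\item\label{A3} \emph{(Initial tissue.)} At $t=0$ we have $|E_i|\ge\e^2/K$, $\int\omega_s^2\di\mu\le K$, and
\[
 |a_\e-a|+|u_\e-u|\le K\e\ \text{ in }\R^2,\qquad |\omega-\theta|\le K\e\ \text{ on }\Gamma .
\]
\end{enumerate}
Smooth initial data have a solution as in \ref{A2} for some $T>0$ (Lemma~\ref{lem:limit}).
For any labels as in \ref{A1}, there are tissues satisfying \ref{A3} with a larger $K$ (Lemma~\ref{lem:initial}).
If $a(0,x)=x$, the Voronoi tessellation of the labels is one of them.

\begin{theorem}[Existence on the macroscopic time interval]\label{thm:existence}
Assume \ref{A1}--\ref{A3}.
There are $\e_0,\Lambda>0$, depending only on $K$, $\Om{}$ and $(a,u)$, such that for $\e\le\e_0$ Problem \eqref{Peps} has a solution on $[0,T]$ with the given initial tissue.
At all times its cells are star-shaped, $\diam E_i\le\Lambda\e$, $|E_i|\ge\e^2/\Lambda$, and $|\omega-\theta|\le\e^{1/4}$.
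\end{theorem}

\begin{theorem}[Homogenization]\label{thm:hom}
Assume \ref{A1}--\ref{A3} and $\e\le\e_0$.
Every solution of \eqref{Peps} on $[0,T]$ with the given initial tissue satisfies the following estimates, where $C$ depends only on $K$, $\Omega$ and $(a,u)$.
\begin{enumerate}[label=(\roman*)]
\item \underline{Fields:} $\|a_\e-a\|_{L^1(\Omega)}+\|u_\e-u\|_{L^2(\Omega)}+\|\omega-\theta\|_{L^2(\mu)}\le C\e$ for all $t\le T$.
\item \underline{Velocity:} $\int_0^T\!\int|V-v\cdot n|^2\di\mu\di t\le C\e^2$.
\item \underline{Stress:} for all $t\le T$ and all periodic matrix fields $B$,
\[
 \Bigl|\int B:\tau\otimes\tau\di\mu-\int B:\cof U\di x\Bigr|\le C\e\|B\|_{C^1}.
\]
\end{enumerate}
\end{theorem}

The rate for $a_\e$ is optimal, because $a_\e$ takes its values in an $\e$-separated set.

\begin{corollary}[All finite times]\label{cor:global}
Let the initial data be smooth, with $u(0,\cdot)>0$ and $\nabla a(0,\cdot)$ symmetric and positive definite.
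Then \ref{A2} holds for every $T$, so both theorems apply on every finite interval.
The deformation is $X=\nabla\phi$, where
\begin{equation}\label{eq:krylov}
 -\partial_t\phi\,\det D^2\phi=m .
\end{equation}
There are such data, with the regular honeycomb as initial tissue, for which at some fixed time at least $c\e^{-2}$ edges per period separate cells that were not neighbors initially.
\end{corollary}

\section{Analysis of the \texorpdfstring{$\e$}{epsilon}-problem}\label{sec:analysis}

We show that a solution exists for as long as its cells remain regular in the following sense.
A tissue is \emph{$(\Lambda,\eta)$-regular} if, for all $i$,
\[
 \diam E_i\le\Lambda\e,\qquad |E_i|\ge\e^2/\Lambda,\qquad \osc_{\partial E_i}\omega\le\eta .
\]
In Sections~\ref{ssec:geometry} and~\ref{ssec:step} we measure lengths and labels in units of $\e$, and time in units of $\e^2$.
This leaves \eqref{Peps} and $Z:=\int\omega_s^2\di\mu$ unchanged.
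Constants $c,C$ may depend on $K$ and $\Lambda$, but not on $\e$ or $\eta$. The number of cells per period is $N\le C\e^{-2}$.

\subsection{Geometry of regular tissues}\label{ssec:geometry}

Consider the cells around a junction in counterclockwise order.
By Definition~\ref{def:tissue}, the differences of consecutive labels turn to the left by angles in $(0,\pi)$, and by $2\pi$ in total.
The labels therefore span a strictly convex polygon, whose angle at $a_i$ is the exterior angle of $E_i$ at the junction.
Since $\oint_{\partial E_i}\omega_s\di s=0$, the exterior angles of $E_i$ add up to $2\pi$.
Thus the polygons define an equivariant local homeomorphism from the dual complex of $\Gamma$ to $\R^2$, and such a map is a homeomorphism.
In other words, the polygons subdivide the label plane. In particular, two cells share at most one edge.

Conversely, take a periodic subdivision into strictly convex polygons whose vertices are the labels.
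Choose periodically one point for each polygon and one $H^2$ arc for each side $[a_i,a_j]$.
The arc runs from the point of the polygon on the right of $e_{ij}$ to that of the polygon on the left. Its unit tangent is $JR_\omega e_{ij}$, with $\omega$ continuous on the abstract graph.
We call this an \emph{immersed tissue}.
The arcs belonging to $a_i$ form a closed curve $\partial E_i$, and regularity is defined using its diameter and signed area.

\begin{lemma}\label{lem:geometry}
There is $\eta_0(\Lambda)>0$ such that every $(\Lambda,\eta_0)$-regular immersed tissue is a tissue and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each cell has perimeter at most $C$ and contains a point $x_i$ with $(x-x_i)\cdot n\ge c$ on $\partial E_i$. The exterior angles along any boundary arc of length at most $c$ add up to at most $\pi-c$.
\item Every unit disc meets at most $C$ edges, every cycle in $\Gamma$ has length at least $c$, and $1\le\sigma_{ij}\le C$ on all edges.
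\end{enumerate}
\end{lemma}

\begin{proof}
Along $\partial E_i$, the angle of $n$ is $\alpha+\omega$, where $\alpha=\arg e_{ij}$ is a nondecreasing step function with total increase $2\pi$.
Split the curve into eight arcs on each of which $\alpha$ varies by at most $\pi/4$.
Each has length at most $2\Lambda$, so the total length is $\ell\le16\Lambda$.

Any $y\in\partial E_i$ can be reached from $x\in\partial E_i$, forwards or backwards, along an arc on which $\alpha$ changes by at most $\pi$.
Integrating the tangent gives $(y-x)\cdot n(x)\le\eta_0\ell$. This inequality extends to all $y$ in the convex hull of the curve.
The signed area is at most $\ell$ times the width of the hull, so the hull contains a disc $B(x_i,2c)$.
For small $\eta_0$ we obtain $(x-x_i)\cdot n(x)\ge c$.

Consequently, the polar angle about $x_i$ is increasing and Lipschitz along the curve, and it differs from $\alpha+\omega$ by at most $\pi/2-c$.
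The curve therefore winds once around $x_i$ and is a positively oriented Jordan curve. The bound on the exterior angles follows after decreasing $\eta_0$.

Each arc is traversed twice, in opposite directions, so the sum of the winding numbers of all the curves is constant in the plane.
This constant does not change under periodic deformations of the graph, and it is $1$ for the barycentric dual of the subdivision.
Hence the cells tile the plane.
Near any point of the abstract graph, the incident cells already cover a neighborhood, so there are no other contacts.

The first two claims in (ii) follow from the bounds on areas and diameters.
For the last one, use coordinates in which a side $[a_i,a_j]$ is horizontal with midpoint $0$, and pick a label in $B((0,2K),K)$.
All polygon angles are at most $\pi-c$. Hence every label has a side that points downwards with slope at least $c$.
Following such sides, we reach the horizontal axis within distance $C$ of $0$.
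This path cannot meet the interior of $[a_i,a_j]$, so $\sigma_{ij}\le2C$.
\end{proof}

\subsection{One time step}\label{ssec:step}

Consider a $(\Lambda,\eta)$-regular tissue with $Z\le Z_*$ and $m_i\le C$, so that $|p|\le C$.
For $h>0$, let $\tw$ be the continuous, edgewise $H^1$ solution of
\[
 \int\bigl((\tw-\omega)f+h\,\tw_sf_s\bigr)\di\mu=0\qquad\text{for all such periodic }f .
\]
Then $\tw-\omega=h\tw_{ss}$ on each edge, and the outgoing fluxes $\sigma\,\partial_{\mathbf t}\tw$ add up to zero at each junction.
Put $D=\int\tw_{ss}^2\di\mu$ and $\tV=-\tw_s+p$.

Below, $o(1)$ refers to $h\to0$ with $\e$, $Z_*$ and the test functions fixed, uniformly over the tissues considered.
A quantity is \emph{negligible} if it is bounded by $o(1)\,h(1+D)$.

\begin{lemma}\label{lem:step}
There is $\eta=\eta(\Lambda)\le\eta_0(2\Lambda)/2$ such that, for small $h$, there is a new tissue $(E_i^+,\omega^+)$ with
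\begin{equation}\label{eq:Zstep}
 Z^++hD\le Z+ChN .
\end{equation}
The graph of $\omega^+$ over $\partial E_i^+$ is at Hausdorff distance $o(1)$ from that of $\omega$ over $\partial E_i$.
For $\varphi\in C^1$ and periodic $G\in C^2$ we have, up to negligible errors,
\begin{align}
 \int_{E_i^+}\varphi\di x-\int_{E_i}\varphi\di x&=h\oint_{\partial E_i}\tV\varphi\di s,\label{eq:cons1}\\
 \int G(x,\omega^+)\di\mu^+-\int G(x,\omega)\di\mu
 &=h\int\Bigl(\tV n\cdot\nabla_xG+G\,\tw_s\tV-\tw_s\,\partial_s[\partial_\omega G]\Bigr)\di\mu,\label{eq:cons2}
\end{align}
where $G$ is evaluated at $(x,\tw)$ on the right.
\end{lemma}

\begin{proof}
\emph{Step 1: Estimates for $\tw$.}
Testing with $f=\tw-\omega$ gives
\begin{equation}\label{eq:implicit}
 \int\tw_s^2\di\mu+2hD\le Z .
\end{equation}
Thus $hD\le Z_*$, and negligible quantities are $o(1)$.
By interpolation, $\|\tw-\omega\|_\infty=o(1)$, so $\tw$ oscillates by at most $2\eta$ on each $\partial E_i$.

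Let $x\in\Gamma$, let $M=|\tw_s(x)|$, and let $D_x$ be the part of $D$ within distance $1$ of $x$.
Walk from $x$ in the direction of increasing $\tw$, and at each junction choose a new edge with the largest outgoing flux.
A walk of length $r\le c$ is simple and passes at most $C$ junctions.
At each of them it keeps a fixed fraction of a positive flux, and along the edges the flux changes by at most $C(rD_x)^{1/2}$ in total.
So either $M\le C(rD_x)^{1/2}$, or $\tw$ increases by $cMr$ along the walk.
Hence $M\le C\eta/r+C(rD_x)^{1/2}$. Optimizing over $r\le c$ gives $M^3\le C(\eta D_x+1)$.

If $\omega_e$ is a value of $\tw$ on an edge, then on this edge
\[
 \int\tw_s^4\di s=\bigl[(\tw-\omega_e)\tw_s^3\bigr]-3\int(\tw-\omega_e)\tw_s^2\tw_{ss}\di s .
\]
For a junction $z$, put $M_z=1+\sup_{B(z,1)}|\tw_s|$. We conclude that
\begin{equation}\label{eq:GN}
 \sum_zM_z^3+\int\tw_s^4\di\mu\le C(\eta D+N),\qquad h\sup\tw_s^2=o(1).
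\end{equation}
None of these constants involves the length of the shortest edge.

\emph{Step 2: New junctions.}
Let $L$ be a large constant, fixed below.
Apply Lemma~\ref{lem:cover} to the junctions, using the intrinsic distance of $\Gamma$ and the initial radii $hM_z$.
We obtain centers $z$ and radii $r_z\in[hM_z,C_LhM_z]$ such that the balls of radius $2Lr_z$ are disjoint and the balls of radius $r_z$ contain all junctions.

Let $T_z$ be the intrinsic ball of radius $Lr_z$ and put $\omega_z=\tw(z)$.
It is a tree. Its leaves $y_1,\dots,y_k$, in counterclockwise order, separate cells $i_1,\dots,i_k$.
The polygons of its junctions are glued along a tree.
By Lemma~\ref{lem:geometry}(i), their union has all angles at most $\pi-c$, so it is a strictly convex polygon $P_z$ with vertices $a_{i_l}$.

Write $\sigma_l=\sigma_{i_li_{l+1}}$, $n_l=R_{\omega_z}e_{i_li_{l+1}}$ and $\mathbf t_l=-Jn_l$.
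The quantity
\[
 \delta_z:=r_z^2M_z+h\int_{T_z}|\tw_{ss}|\di\mu\le C\bigl(h^2M_z^3+h^{3/2}M_z^{1/2}D^{1/2}\bigr)
\]
is negligible, and $\int_{T_z}|\omega-\omega_z|\di\mu\le C\delta_z$.
On each edge of $T_z$, let $\mathbf t^0$ be the unit tangent pointing away from $z$, but computed with $\omega_z$ in place of $\omega$.
These vectors also balance at the junctions. Summation by parts along the tree therefore gives
\[
 \sum_l\sigma_l\,\mathbf t_l\otimes(y_l-z)=\int_{T_z}\mathbf t^0\otimes\mathbf t^0\di\mu+O(\delta_z).
\]
The trace and the skew part of this identity are
\begin{equation}\label{eq:tree}
 \mu(T_z)=\sum_l\sigma_l\,\mathbf t_l\cdot(y_l-z)+O(\delta_z),\qquad
 \sum_l\sigma_l\,n_l\cdot(y_l-z)=O(\delta_z).
\end{equation}
The flux condition and $\sum_l(u_{i_l}-u_{i_{l+1}})=0$ give $\sum_l\sigma_l\tV(y_l)=\int_{T_z}\tw_{ss}\di\mu$.
Hence there are numbers
\[
 d_l=n_l\cdot(y_l-z)+h\tV(y_l)+O(\delta_z)\qquad\text{with}\qquad\sum_l\sigma_ld_l=0 .
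\]
We may thus write $\sigma_ld_l=w_{l+1}-w_l$.

Consider the power diagram whose $l$th cell is the set where $R_{\omega_z}a_{i_l}\cdot(x-z)-w_l$ is maximal.
Its edges form a tree dual to a subdivision of $P_z$, and its angle function is the constant $\omega_z$.
Its unbounded edges have the directions $\mathbf t_l$ and lie on the lines $n_l\cdot(x-z)=d_l$.

Beyond the distance $r_z$, the edges of $T_z$ are straight up to an angle $o(1)$.
For small $h$ we therefore have $|d_l|\le Cr_z$ and $\mathbf t_l\cdot(y_l-z)\ge(L-3)r_z$, with $C$ independent of $L$.
Any three vertices of $P_z$ span a triangle of area at least $c$.
So all vertices of the diagram lie in $B(z,C_1r_z)$, with $C_1$ independent of $L$.
We fix $L=C_1+4$.
Then the orthogonal projection $y_l^+$ of $y_l$ onto the $l$th line lies on the unbounded edge, and
\[
 y_l^+=y_l+h\tV(y_l)n_l+O(\delta_z).
\]
Let $T_z^+$ be the diagram cut off at the points $y_l^+$.
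The first identity in \eqref{eq:tree} holds exactly for $T_z^+$, and $y_l^+-y_l\perp\mathbf t_l$. Thus
\begin{equation}\label{eq:treelength}
 \mu^+(T_z^+)=\mu(T_z)+O(\delta_z).
\end{equation}

\emph{Step 3: New edges.}
Outside the trees, $\Gamma$ consists of arcs $\gamma(s)$ without junctions.
On the last piece of length $Lr_z$ before a leaf of $T_z$, add a linear function to $\tw$ so that it takes the value $\omega_z$ at the leaf.
Call the result $\widehat\omega$.
On these pieces $|\widehat\omega_s|\le2M_z$ and $\int|\widehat\omega-\tw|\di s\le C\delta_z$. Elsewhere $\widehat\omega=\tw$.

Write $n(\cdot)$ and $\tau(\cdot)$ for the normal and tangent of a given edge as functions of the angle. Define a new arc by
\[
 \widehat\gamma_s=(1+h\tV\tw_s)\,\tau(\widehat\omega),
\]
starting at the point $\gamma+h\tV n(\tw)$ at one end.
Since $-h\tV_s=\tw-\omega$,
\[
 \partial_s\bigl(\widehat\gamma-\gamma-h\tV n(\tw)\bigr)
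 =\tau(\tw)-\tau(\omega)+(\tw-\omega)n(\tw)+O(|\widehat\omega-\tw|)
 =O\bigl(h^2\tw_{ss}^2+|\widehat\omega-\tw|\bigr).
\]
So $\widehat\gamma-\gamma-h\tV n(\tw)$ is negligible in the supremum norm, and the ends of $\widehat\gamma$ are at negligible distance from the corresponding points $y_l^+$.

It remains to close these gaps.
By Lemma~\ref{lem:geometry}(ii), there is $\ell_0\ge c$ such that cutting all edges longer than $\ell_0$ at their midpoints splits $\Gamma$ into finite trees.
Within each of these, we translate the new pieces by negligible amounts so that they fit exactly.
The remaining gaps are at the midpoints of long edges.
We close each by adding to the curve, parametrized by arclength, the gap vector times a fixed cutoff function on the middle third of the edge.
This changes the angle, the length element and $Z$ by negligible amounts.

The result is an immersed tissue whose cell boundaries and angles are $o(1)$-close to the old ones.
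It is $(2\Lambda,2\eta)$-regular, so it is a tissue by Lemma~\ref{lem:geometry}.

\emph{Step 4: Verification.}
The new trees do not contribute to $Z^+$. Up to a negligible error, which is at most $h(D+N)/2$ for small $h$, we get from \eqref{eq:implicit} and \eqref{eq:GN}
\[
 Z^+\le\int\tw_s^2\di\mu+Ch\int|\tV||\tw_s|^3\di\mu+C\sum_zr_zM_z^2\le Z-2hD+Ch(\eta D+N).
\]
Choosing $\eta$ with $C\eta\le1/2$ gives \eqref{eq:Zstep}.

Parametrize $\partial E_i^+$ over $\partial E_i$, proportionally to arclength on the trees, and let $d$ be the displacement.
The left side of \eqref{eq:cons1} equals $\oint\varphi\,d\cdot n\di s+O\bigl(\oint|d|(|d|+|d_s|)\di s\bigr)$.
The trees contribute $O(\sum r_z^2)$.
On the arcs, $d_s=o(1)$, and $d=h\tV n(\tw)$ up to a negligible error. This proves \eqref{eq:cons1}.

For \eqref{eq:cons2}, the integrals of $G$ over $T_z$ and $T_z^+$ differ by $O(\delta_z)$, by \eqref{eq:treelength}.
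On the arcs, Taylor expansion about $(\gamma,\tw)$ gives the increment
\[
 h\int\bigl(\tV n\cdot\nabla_xG+G\,\tw_s\tV+\partial_\omega G\,\tw_{ss}\bigr)\di\mu .
\]
The quadratic remainder $Ch^2\int(1+\tw_{ss}^2+\tw_s^4)\di\mu$ is negligible.
Extending the integral over the trees costs $O(\sum\delta_z)$.
Finally, integrate the last term by parts, using the flux condition.
\end{proof}

\subsection{Continuation under geometric bounds}

We return to the original units. With $\eta=\eta(\Lambda)$ from Lemma~\ref{lem:step}, consider the bounds
\begin{equation}\tag{$\mathrm{GB}_\Lambda$}\label{GB}
 \max_i\diam E_i\le\Lambda\e,\qquad \min_i|E_i|\ge\e^2/\Lambda,\qquad \max_\Gamma|\omega-\theta(t,\cdot)|\le\eta/4 .
\end{equation}
For small $\e$ they imply $(\Lambda,\eta)$-regularity.
By \ref{A3}, we have $\diam E_i(0)\le C\e$ and $m_i\le C\e^2$. So \eqref{GB} holds strictly at $t=0$ if $\Lambda$ is large and $\e$ is small.

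\begin{proposition}\label{prop:continuation}
For such $\Lambda$ and $\e$, there are $T_\e\in(0,T]$ and a solution on $[0,T_\e]$ that satisfies \eqref{GB} and $Z\le C_\Lambda\e^{-4}$.
If $T_\e<T$, then equality holds in one of the bounds \eqref{GB} at time $T_\e$.
\end{proposition}

\begin{proof}
Iterate Lemma~\ref{lem:step} until time $T$ is reached or the next tissue violates \eqref{GB}, and call the stopping time $T^h$.
By \eqref{eq:Zstep}, $Z$ and $\sum hD$ are bounded by $Z_*:=K+CNT\e^{-2}\le C\e^{-4}$.
Hence the sum of all negligible errors tends to zero as $h\to0$.
Interpolate piecewise constantly in time, and pass to a subsequence with $T^h\to T_\e$.

By \eqref{eq:cons1}, the centroids of the cells stay bounded, and the functions $t\mapsto\int_{E_i}\varphi\di x$ are uniformly Lipschitz up to $o(1)$.
After a diagonal extraction they converge uniformly.

Any sequence of the tissues under consideration has a convergent subsequence.
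Indeed, there are finitely many subdivisions, since $\sigma_{ij}\le C\e$.
The arcs, parametrized with constant speed, converge in $C^1$, and the angles converge uniformly.
The edges whose lengths tend to zero form trees. Contracting these merges their polygons into strictly convex ones, as in Step~2 above.
By Lemma~\ref{lem:geometry} the limit is a tissue.
It is determined by its cells, because $|\omega-\theta|\le\eta/4$.

We thus obtain a family of tissues that is continuous in $t$, and to which the discrete tissues at times $t_h$ converge whenever $t_h\to t$.
This proves the assertion about equality in \eqref{GB}, and it also shows $T_\e>0$.

Fix $t$ and a subsequence along which $D$ is bounded at time $t$.
Then $\tw_s$ is bounded by \eqref{eq:GN}, and it converges uniformly to $\omega_s$ on every edge of positive limiting length.
So the integrals on the right of \eqref{eq:cons1} and \eqref{eq:cons2} converge.
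These integrals are bounded in terms of $Z_*$, and the set of times at which $D>R$ has measure $O(1/R)$.
Their time integrals therefore converge as well.
Summing \eqref{eq:cons1} and \eqref{eq:cons2}, and adding the increments caused by the time dependence of $\varphi$ and $G$, gives \eqref{eq:weak1} and \eqref{eq:weak2}.
\end{proof}

\section{Homogenization}\label{sec:hom}

\paragraph{Strategy of the proof.}
Section~\ref{ssec:stability} proves a stability estimate for arbitrary solutions.
Section~\ref{ssec:uniform} improves it to uniform convergence under \eqref{GB}.
Section~\ref{ssec:diameter} deduces a bound for the cell diameters that does not depend on $\Lambda$.
This closes the continuation argument in Section~\ref{ssec:proofs}.

\subsection{Stability of the macroscopic solution}\label{ssec:stability}

In this subsection we assume only \ref{A2}, and we consider any solution of \eqref{Peps}.
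Put $\widehat u=u\circ X$ and $w=U^{-1}\nabla u=R_\theta\nabla\widehat u(t,a)$. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:macro}
 v=\nabla^\perp\theta-w,\qquad
 (\partial_t\widehat u)(t,a)=u\dive w,\qquad
 (\tr U)\,\partial_t\theta=\cof U:D^2\theta+\nabla u\cdot\nabla\theta .
\end{equation}

\begin{lemma}\label{lem:max}
The quantities $\max u_i$, $-\min u_i$, $\max|\omega|$ and $\mu(\Omega)$ do not increase in time.
\end{lemma}

\begin{proof}
Since $\oint\omega_s\di s=0$, \eqref{eq:weak1} gives the von Neumann--Mullins law \cite{Mullins} in the form
\begin{equation}\label{eq:area}
 \ddt|E_i|=\oint_{\partial E_i}p\di s=\sum_j\frac{|\Gamma_{ij}|}{\sigma_{ij}}(u_i-u_j).
\end{equation}
This proves the claims for $u_i=m_i/|E_i|$.
Next, take $G=f(\omega)$ in \eqref{eq:weak2}, with $f\ge0$ convex.
The term $\int f(\omega)\omega_sp\di\mu=\sum_iu_i\oint f(\omega)\omega_s\di s$ vanishes, so $\int f(\omega)\di\mu$ does not increase.
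\end{proof}

In the rest of this subsection, constants depend only on $(a,u)$ and on the initial values of $\max u_i$, $\min u_i$ and $\max|\omega|$.
We introduce the errors
\[
 \vartheta=\omega-\theta,\qquad
 \varrho_i=u_i-\widehat u(t,a_i),\qquad
 b_i(t,x)=R_{\theta(t,x)}\bigl(a_i-a(t,x)\bigr),
\]
and write $\varrho=\varrho_i$ and $b=b_i$ on $E_i$. On $\Gamma_{ij}$ we put
\[
 \beta=\min\{|b_i|+|b_j|,1\},\qquad g=\frac{\varrho_i-\varrho_j}{\sigma_{ij}},\qquad
 \xi=R_\theta e_{ij}=n+O(|\vartheta|),\qquad r=p-g+w\cdot n .
\]
The difference $p-g$ is the mean of $-\nabla\widehat u\cdot e_{ij}$ over $[a_i,a_j]$, which is $-w\cdot\xi+O(\beta)$.
Also $\nabla^\perp\theta\cdot n=-\tau\cdot\nabla\theta$. Therefore
\begin{equation}\label{eq:r}
 |p-g|\le C,\qquad |r|\le C(\beta+|\vartheta|),\qquad V-v\cdot n=-\vartheta_s+g+r .
\end{equation}
For even $q\ge2$, let
\[
 \Psi(b)=\sqrt{1+|b|^2}-1,\qquad
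 \Pi_q=\sum_im_i\int_0^{\varrho_i}\frac{y^{q-1}\di y}{(\widehat u(t,a_i)+y)^2},\qquad
 k=\frac{\varrho_i^{q-1}-\varrho_j^{q-1}}{\varrho_i-\varrho_j}.
\]
Then $\Psi(b)$ is comparable to $\min\{|b|^2,|b|\}$, $\Pi_q$ is comparable to $\int\varrho^q\di x$, and $0\le k\le C(\varrho_i^{q-2}+\varrho_j^{q-2})$.

\begin{lemma}\label{lem:errors}
Let $f=f(\vartheta)=\vartheta^q$. With constants that may also depend on $q$,
\begin{align}
 \ddt\int f\di\mu+\frac12\int f''\vartheta_s^2\di\mu
 &\le C\int(\vartheta^q+\beta^q)\di\mu+\int\bigl(f\omega_s(p-\omega_s)-f'g\,n\cdot\nabla\theta\bigr)\di\mu,\label{eq:angle}\\
 \ddt\Pi_q+\frac12\int kg^2\di\mu
 &\le C\int k(\vartheta^2+\beta^2)\di\mu+C\int\bigl(\varrho^q+\min\{|b|,1\}^q\bigr)\di x,\label{eq:pressure}\\
 \ddt\int\Psi(b)\di x&\le C\int\Psi(b)\di x+C\int\beta\,|V-v\cdot n|\di\mu,\label{eq:label}\\
 \int\beta^2\di\mu&\le C\int\Psi(b)\di x+C\int\vartheta^2\di\mu.\label{eq:reverse}
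\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: The angle.}
Take $G=f(\omega-\theta(t,x))$ in \eqref{eq:weak2}, and write $\omega_s=\vartheta_s+\tau\cdot\nabla\theta$ in its last term.
By \eqref{eq:balance},
\[
 -\int(\tau\cdot\nabla\theta)\,\partial_s[f']\di\mu
 =\int f'\bigl(\tau\cdot D^2\theta\,\tau-\omega_s\,n\cdot\nabla\theta\bigr)\di\mu .
\]
Since $V+\omega_s=p=g+r-w\cdot n$, we obtain
\begin{equation}\label{eq:angleid}
 \ddt\int f\di\mu+\int f''\vartheta_s^2\di\mu
 =\int\Bigl(f\omega_s(p-\omega_s)-f'(g+r)\,n\cdot\nabla\theta-f'\,n\cdot Mn\Bigr)\di\mu,
\end{equation}
where $M=(\partial_t\theta)I-\cof D^2\theta-\operatorname{sym}(w\otimes\nabla\theta)$.

The term containing $M$ is only linear in $\vartheta$ when $q=2$, and we remove it with a corrector.
The last equation in \eqref{eq:macro} says that $\tr(MU)=0$. Hence $MUJ$ is symmetric.
Since $UJU=(\det U)J$, the symmetric matrix
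\[
 Q=-\frac{MUJ}{\det U}\qquad\text{satisfies}\qquad QUJ=M .
\]
Fix $\chi\in C_c^\infty(\R^2)$ with $\chi=1$ near $0$, and define
\[
 \Phi(x,\alpha)=\tfrac12\chi(\mathbf b)\,\mathbf b\cdot Q(x)\mathbf b,\qquad
 \mathbf b=R_{\theta(x)}(\alpha-a(x)),\qquad \Phi_i=\Phi(\cdot,a_i).
\]
All derivatives of $\Phi$ are bounded. At $\alpha=a(x)$ we have $\nabla_\alpha\Phi=0$ and $(\tau\cdot\nabla_x)(e_{ij}\cdot\nabla_\alpha)\Phi=-\xi\cdot QU\tau=-\xi\cdot Mn$.
Integrating over $\alpha\in[a_i,a_j]$ gives
\[
 |\Phi_i-\Phi_j|\le C\sigma_{ij}\beta,\qquad
 \partial_s(\Phi_i-\Phi_j)=\sigma_{ij}\bigl(n\cdot Mn+O(\beta+|\vartheta|)\bigr).
\]
Applying \eqref{eq:loop} to $f'(\vartheta)$, we find
\[
 \Bigl|\int f'\,n\cdot Mn\di\mu\Bigr|\le C\int\bigl(f''|\vartheta_s|\beta+|f'|(\beta+|\vartheta|)\bigr)\di\mu .
\]
Now \eqref{eq:angle} follows from \eqref{eq:angleid}, \eqref{eq:r} and Young's inequality.

\emph{Step 2: The concentration.}
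Write $\widehat u_i=\widehat u(t,a_i)$ and $N_i=\ddt|E_i|+|E_i|\,\partial_t\widehat u_i/\widehat u_i$.
From $u_i|E_i|=m_i$ we get
\[
 \frac{m_i}{u_i^2}\,\dot\varrho_i=-N_i+O(|E_i||\varrho_i|).
\]
By \eqref{eq:area}, the divergence theorem and the second equation in \eqref{eq:macro},
\[
 N_i=\oint_{\partial E_i}(g+r)\di s+\int_{E_i}\Bigl(\frac{\partial_t\widehat u_i}{\widehat u_i}-\dive w\Bigr)\di x
 =\oint_{\partial E_i}(g+r)\di s+O\Bigl(\int_{E_i}\min\{|b|,1\}\di x\Bigr).
\]
Multiply by $\varrho_i^{q-1}$ and sum over $i$.
The boundary integrals add up to $\int kg(g+r)\di\mu$, and \eqref{eq:pressure} follows.

\emph{Step 3: The labels.}
The functions $\Psi_i=\Psi(a_i-a(t,x))$ satisfy $\partial_t\Psi_i+v\cdot\nabla\Psi_i=0$. By \eqref{eq:weak1},
\[
 \ddt\int\Psi(b)\di x=\int\Psi(b)\dive v\di x+\sum_{\text{edges}}\int_{\Gamma_{ij}}(\Psi_i-\Psi_j)(V-v\cdot n)\di s .
\]
Since $|\Psi_i-\Psi_j|\le\sigma_{ij}\beta$, this gives \eqref{eq:label}.

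\emph{Step 4: The reverse inequality.}
Let $S=\Psi^2$. Both eigenvalues of $D^2S(b)$ are comparable to $\min\{|b|^2,1\}$.
Apply the divergence theorem in each cell to the field $Y_i=\nabla S(b_i)$.
Since $|\nabla b_i|\le C(1+|b_i|)$, we have $|\dive Y_i|\le C\Psi(b_i)$.
On an edge, $b_j-b_i=\sigma_{ij}\xi$. So $(Y_j-Y_i)\cdot n=\sigma_{ij}\,n\cdot A\xi$, where the mean $A$ of $D^2S$ over $[b_i,b_j]$ is comparable to $\beta^2I$.
Therefore
\[
 n\cdot A\xi\ge c\beta^2-C\beta^2|\vartheta|\ge\tfrac c2\beta^2-C\vartheta^2 ,
\]
which proves \eqref{eq:reverse}.
\end{proof}

\begin{theorem}[Stability]\label{thm:stability}
For any labels and any solution of \eqref{Peps}, the relative energy
\[
 \mathcal E(t)=\int\vartheta^2\di\mu+\int\bigl(\varrho^2+\Psi(b)\bigr)\di x
\]
satisfies, on the whole interval of existence within $[0,T]$,
\[
 \sup_t\mathcal E(t)+\iint|V-v\cdot n|^2\di\mu\di t\le C\,\mathcal E(0).
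\]
\end{theorem}

\begin{proof}
Take $q=2$ in Lemma~\ref{lem:errors}, so that $k=1$.
We have $\omega_s(p-\omega_s)\le p^2/4\le C(1+g^2)$, and $\vartheta$ is bounded by Lemma~\ref{lem:max}.
Together with \eqref{eq:r} and \eqref{eq:reverse}, this gives
\begin{gather*}
 \ddt\Pi_2+\frac12\int g^2\di\mu\le C\mathcal E,\qquad
 \ddt\int\vartheta^2\di\mu+\int\vartheta_s^2\di\mu\le C_2\int g^2\di\mu+C\mathcal E,\\
 \ddt\int\Psi(b)\di x\le\frac12\int(\vartheta_s^2+g^2)\di\mu+C\mathcal E .
\end{gather*}
Multiply the first inequality by $2C_2+2$, add the other two, and apply Gronwall's lemma.
The velocity bound then follows from \eqref{eq:r}.
\end{proof}

Under \ref{A1}--\ref{A3}, Lemma~\ref{lem:geometry} bounds $\mu(\Omega)$ at $t=0$. Hence
\begin{equation}\label{eq:Eeps}
 \mu(\Omega)\le C,\qquad \mathcal E(t)\le C\e^2 .
\end{equation}

\subsection{Uniform convergence}\label{ssec:uniform}

We now consider the solution from Proposition~\ref{prop:continuation}.
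Constants that depend on $\Lambda$ are denoted by $C_\Lambda$.

\begin{lemma}\label{lem:uniform}
If $\e\le\e_0(\Lambda)$, then $|b|\le C_\Lambda\e^{1/2}$, $|\varrho|\le\e^{1/4}$ and $|\vartheta|\le\e^{1/4}$ on $[0,T_\e]$.
\end{lemma}

\begin{proof}
A segment $[x,y]$ meets at most $C_\Lambda(1+|x-y|/\e)$ cells, and $\sigma_{ij}\le C_\Lambda\e$.
Thus $|a_\e(x)-a_\e(y)|\le C_\Lambda(|x-y|+\e)$.
If $|b|\ge S$ at some point, where $C_\Lambda\e\le S\le1$, then $|b|\ge S/2$ on a disc of radius $S/C_\Lambda$.
By \eqref{eq:Eeps}, $S^4\le C_\Lambda\e^2$. This proves the first bound, and also $\beta\le C_\Lambda\e^{1/2}$.

Next take $q=28$ in Lemma~\ref{lem:errors}.
In the last integral of \eqref{eq:angle}, we have $f\omega_s(p-g-\omega_s)\le Cf$ by \eqref{eq:r}.
The remaining terms are
\[
 \int g\bigl(f\omega_s-f'n\cdot\nabla\theta\bigr)\di\mu
 =\sum_i\varrho_i\oint_{\partial E_i}\bigl(f\vartheta_s+f\,\tau\cdot\nabla\theta-f'\,n\cdot\nabla\theta\bigr)\di s .
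\]
The integral of $f\vartheta_s$ vanishes.
For the other two terms, use $\oint\tau\di s=\oint n\di s=0$ to subtract from $f\nabla\theta$ and $f'\nabla\theta$ their values at one point of $\partial E_i$.
Since $|\partial E_i|\le C_\Lambda\e\le C_\Lambda\sigma_{ij}$, the sum is at most
\[
 C_\Lambda\int(|\varrho_i|+|\varrho_j|)\bigl(f''|\vartheta_s|+|f'|\bigr)\di\mu
 \le\frac12\int f''\vartheta_s^2\di\mu+C_\Lambda\int(\vartheta^q+\varrho_i^q+\varrho_j^q)\di\mu .
\]
Moreover, $\mu(\partial E_i)\le C_\Lambda|E_i|$.
Adding \eqref{eq:angle} and \eqref{eq:pressure}, we find that $Y=\int\vartheta^q\di\mu+\Pi_q$ satisfies $Y'\le C_\Lambda(Y+\e^{14})$.
Since $Y(0)\le C\e^{28}$, we obtain $Y\le C_\Lambda\e^{14}$.

As $|E_i|\ge\e^2/\Lambda$, this gives $|\varrho_i|\le C_\Lambda\e^{3/7}$.
The bound $Z\le C_\Lambda\e^{-4}$ gives $|\vartheta(s)-\vartheta(s')|\le C_\Lambda\e^{-5/2}|s-s'|^{1/2}$ along each $\partial E_i$.
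If $|\vartheta|>\e^{1/4}$ at some point, then $|\vartheta|\ge\e^{1/4}/2$ on an arc of length $\e^{11/2}/C_\Lambda$.
This implies $Y\ge\e^{27/2}/C_\Lambda$, which is false for small $\e$.
\end{proof}

\subsection{The size of the cells}\label{ssec:diameter}

\begin{proposition}\label{prop:diameter}
There is $\Lambda_0$, independent of $\Lambda$, such that $\diam E_i\le\Lambda_0\e$ on $[0,T_\e]$ whenever $\e\le\e_0(\Lambda)$.
\end{proposition}

\begin{proof}
Fix $t$ and an interior point $x_0$ of a cell.
Let $\lambda=2\max\{\|\nabla a\|_\infty,\|\nabla X\|_\infty\}$, $R=6\lambda^2$ and $A_0=U(t,x_0)$.
For $\e\le\rho\le\e^{1/4}$, put
\[
 \mathbf a_\rho(x)=\rho^{-1}R_{\theta(t,x_0)}\bigl(a_\e(x_0+\rho x)-a_\e(x_0)\bigr).
\]
We claim that $\mathbf a_\rho$ satisfies \eqref{eq:subgradient} and \eqref{eq:push} of Appendix~\ref{app:MA}, with $\det A=\det A_0$ and
\begin{equation}\label{eq:delta}
 \delta(\rho)=C_\Lambda\e^{1/4}+C\e/\rho .
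\end{equation}
It is important that $C$ does not depend on $\Lambda$.

\emph{Step 1: An approximate potential.}
On $B_{2R}$, each jump of $\mathbf a_\rho$ is parallel to the normal up to an angle $C\e^{1/4}$, by Lemma~\ref{lem:uniform}.
The total variation of $\mathbf a_\rho$ there is at most $C_\Lambda$.
So the measure $\curl\mathbf a_\rho$ has mass at most $C_\Lambda\e^{1/4}$.

Now follow a generic segment from $x$ to $y$, and from each cell pass on at the last point that the segment has in common with it.
There are at most $C_\Lambda\rho/\e$ such transitions.
At each of them $n\cdot(y-x)\ge0$, and the jump of $\mathbf a_\rho$ has size at most $C_\Lambda\e/\rho$. Hence
\[
 (\mathbf a_\rho(y)-\mathbf a_\rho(x))\cdot(y-x)\ge-C_\Lambda\e^{1/4}|y-x| .
\]
Both properties persist under mollification.
For the mollified field, let $\phi$ be the line integral along rays from $0$.
Stokes' theorem on the triangle $0,x,y$ then gives \eqref{eq:subgradient}.
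Letting the mollification parameter tend to zero gives \eqref{eq:subgradient} for $\mathbf a_\rho$ off the edges, and by continuity for either adjacent value on them.

\emph{Step 2: The distribution of labels.}
We have $m_i=\int_{E_i(0)}u_\e(0,x)\di x$, and $a(0,\cdot)$ pushes $u(0,x)\di x$ forward to $m\di\alpha$.
Let $\zeta$ be a Lipschitz function supported in a disc of radius $3\lambda\rho$.
By \ref{A3},
\[
 \Bigl|\sum_im_i\zeta(a_i)-\int_{\R^2}m\zeta\di\alpha\Bigr|\le C\e\rho^2\|\nabla\zeta\|_\infty,
\]
where the sum runs over all labels and $C$ depends only on the data.
Further, $\int_{\R^2}\zeta(a_\e)\di x=\sum_im_i\zeta(a_i)/u_i$.
If the disc is centered at $a_\e(x_0)$, then by Lemma~\ref{lem:uniform} the values of $u_i$ and $m$ in it agree with $\widehat u$ and $m$ at $a(t,x_0)$ up to $C_\Lambda\e^{1/4}$.
Since $m/\widehat u=\det\nabla X$, rescaling gives \eqref{eq:push}.

\emph{Step 3: Iteration.}
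Let $\rho_k=\kappa^k\e^{1/4}$ and $\delta_k=\delta(\rho_k)$, with $\kappa\le1/(4R)$ to be chosen.
We construct symmetric matrices $A_k$ with $\det A_k=\det A_0$ and $\lambda^{-1}\le A_k\le\lambda$, such that
\begin{equation}\label{eq:induction}
 |\mathbf a_{\rho_k}(x)-A_kx|\le\mathsf E_k\ \text{ on }B_R,\qquad |\mathbf a_{\rho_k}|\ge3\lambda\ \text{ outside }B_R .
\end{equation}
For $k=0$ this holds with $\mathsf E_0=C_\Lambda\e^{1/4}$, because $|a_\e-a|\le C_\Lambda\e^{1/2}$ and $a$ is smooth and bi-Lipschitz.

If $\mathsf E_k+\delta_k$ is small, Lemma~\ref{lem:MA} gives $A_{k+1}$ and the first bound at step $k+1$, with
\[
 |A_{k+1}-A_k|\le C(\mathsf E_k+\delta_k^{1/12}),\qquad
 \mathsf E_{k+1}=C\kappa\,\mathsf E_k+C\kappa^{-1}\delta_k^{1/12}.
\]
Fix $\kappa$ so that $C\kappa\le1/2$.
If $\mathsf E_k\le3\lambda\kappa$, then \eqref{eq:induction} implies $|\mathbf a_{\rho_k}|\ge3\lambda\kappa$ outside $B_{\kappa R}$. This is the second bound at step $k+1$.

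By \eqref{eq:delta}, for any $L\ge1$,
\[
 \sum_{\rho_k\ge L\e}\delta_k^{1/12}\le C_\Lambda\e^{1/48}|\log\e|+CL^{-1/12}.
\]
Choose $L$ large, independently of $\Lambda$, and then $\e$ small.
Then $\sum(\mathsf E_k+\delta_k^{1/12})$ is small enough for the induction to continue, and for the $A_k$ to stay close to $A_0$, as long as $\rho_k\ge L\e$.
At the last such step, $\rho_k\le L\e/\kappa$ and $\mathbf a_{\rho_k}\ne0$ outside $B_R$.
So the cell containing $x_0$ lies in the closed disc of radius $RL\e/\kappa$ about $x_0$.
\end{proof}

\subsection{Proofs of the main results}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:max} and \ref{A3}, every solution satisfies $|E_i|=m_i/u_i\ge c_0\e^2$, with $c_0$ depending only on the data.
Fix $\Lambda>\max\{\Lambda_0,1/c_0\}$ large enough for Proposition~\ref{prop:continuation}.
For small $\e$, Lemma~\ref{lem:uniform} and Proposition~\ref{prop:diameter} show that all three bounds in \eqref{GB} are strict at time $T_\e$.
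Hence $T_\e=T$. The cells are star-shaped by Lemma~\ref{lem:geometry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
We have $|a_\e-a|=|b|$ and $|u_\e-u|\le|\varrho|+C\min\{|b|,1\}$.
So (i) and (ii) follow from Theorem~\ref{thm:stability} and \eqref{eq:Eeps}.
The distributional gradient of $a_\e$ is $e_{ij}\otimes n\,\mu$. Hence
\[
 n\otimes n\,\mu=R_\theta\nabla a_\e+O(|\vartheta|)\,\mu .
\]
Integrate this against a $C^1$ matrix field, integrate by parts, and use (i) and $R_\theta\nabla a=U$.
Since $\tau\otimes\tau=\cof(n\otimes n)$ and $\cof$ is linear, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The first part is Lemma~\ref{lem:limit}(iii).

For the example, let $\mathbb L$ be generated by $(1,0)$ and $(1/2,\sqrt3/2)$, and take the labels $\e\mathbb L$ with $1/\e$ an integer.
Let $a(0,x)=x$, so that $m=u(0,\cdot)$.
Choose $m$ to depend only on the first coordinate and to satisfy $\max m>3\overline m$, where $\overline m$ is its mean.
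Then $X=(X_1(t,\alpha_1),\alpha_2)$ and $\partial_1X_1=m/\widehat u$.
The function $\widehat u$ solves the uniformly parabolic equation $\partial_t\widehat u=(\widehat u^2/m)\,\partial_1^2\widehat u$ on a circle.
It therefore converges uniformly to a constant, and this constant is $\overline m$ because $\partial_1X_1$ has mean $1$.

Since $U=\operatorname{diag}(1/\partial_1X_1,1)$, we have $U_{22}>3U_{11}$ on an open set at some time $T$.
Let $\chi\ge0$ be a nonzero smooth function supported there, and write $e_{ij}=(e_1,e_2)$. Theorem~\ref{thm:hom} gives
\[
 \int\chi\,(e_2^2-3e_1^2)\di\mu\to\int\chi\,(U_{22}-3U_{11})\di x>0 .
\]
All pairs of initial neighbors satisfy $e_2^2\le3e_1^2$. So the new edges carry $\mu$-mass at least $c$.
For the solution of Theorem~\ref{thm:existence}, each edge has mass at most $C\e^2$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The limit problem}

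\begin{lemma}\label{lem:limit}
\begin{enumerate}[label=(\roman*)]
\item Smooth solutions of \eqref{P0} satisfy \eqref{eq:macro}, and \eqref{P0} is equivalent to \eqref{eq:lagrange}.
\item Smooth initial data as in \ref{A2} have a smooth solution for a short time.
\item If $\theta=0$ initially, a smooth solution exists for all times and is given by \eqref{eq:krylov}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $\cof U=R_\theta\cof\nabla a$ and $\dive\cof\nabla a=0$ we get $\dive\cof U=J\cof U\,\nabla\theta=U\nabla^\perp\theta$.
This gives the formula for $v$.
The second equation in \eqref{eq:macro} is $\partial_tu+v\cdot\nabla u=-u\dive v$.

For the third, take the curl of $R_\theta\partial_ta=-Uv=\nabla u-J\cof U\,\nabla\theta$.
Since $U=R_\theta\nabla a$ is symmetric at all times, the left side gives $-(\tr U)\partial_t\theta-Uv\cdot\nabla\theta$.
The right side gives $-\cof U:D^2\theta-U\nabla^\perp\theta\cdot\nabla\theta$.
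Inserting the formula for $v$ proves the claim.

Finally, $F=U^{-1}R_\theta$, and the Piola transform of the stress is
\[
 (\cof U-uI)\cof F=R_\theta-mF^{-T}=\partial_FW .
\]
Together with $\partial_tX=v\circ X$ and $(\det F)U=\cof(U^{-1})$, this gives \eqref{eq:lagrange}.

(ii) For nonzero vectors $y,z$,
\[
 \partial_F^2W[y\otimes z,y\otimes z]=\frac{(y\cdot R_\theta Jz)^2}{\tr U^{-1}}+m\,(y\cdot UR_\theta z)^2>0 .
\]
Indeed, the first term vanishes only if $y$ is parallel to $R_\theta z$, and then the second is positive.
The matrix in front of $\partial_tX$ is symmetric and positive definite. So the principal symbol of \eqref{eq:lagrange}, solved for $\partial_tX$, has positive eigenvalues.
Quasilinear systems on a torus with this property have smooth short-time solutions \cite[Chapters~5--6]{PruessSimonett}.
The map $X$ stays a diffeomorphism as long as $\det F>0$.

(iii) If $X=\nabla\phi$ with $D^2\phi>0$, then $\theta=0$ and $\partial_tX=-\nabla\widehat u$. So it suffices to solve \eqref{eq:krylov} with $\nabla\phi-\alpha$ periodic.
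Let $(\phi^{kl})=(D^2\phi)^{-1}$.
The function $\widehat u=-\partial_t\phi$ solves $\partial_t\widehat u=\widehat u\,\phi^{kl}\partial_{kl}\widehat u$, so $\det D^2\phi$ stays between two positive constants.

For a unit vector $e$, put $z=\partial_e^2\phi$. By the concavity of $\log\det$,
\[
 \partial_tz=-\partial_e^2\widehat u\le-\widehat u\,\partial_e^2\log\widehat u\le\widehat u\,\phi^{kl}\partial_{kl}z+C .
\]
So $D^2\phi$ is bounded on finite time intervals, and the equation is uniformly parabolic there.
It is concave in $D^2\phi$. The Evans--Krylov and Schauder estimates \cite[Chapters~IV and~XIV]{Lieberman} bound all derivatives, and the solution is global.
\end{proof}

\subsection{A covering lemma and the initial tissue}

\begin{lemma}\label{lem:cover}
Let $L\ge1$. In a metric space, consider finitely many points $z$, at most $n$ of which lie in any unit ball, and radii $0<r_z^0\le(4L+1)^{-n}$.
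There are a subset of centers and radii $r_z\in[r_z^0,(4L+1)^nr_z^0]$ such that the balls $B(z,2Lr_z)$ are disjoint and the balls $B(z,r_z)$ contain all the points.
\end{lemma}

\begin{proof}
Whenever two of the balls $B(z,2Lr_z)$ meet, discard the one with the smaller radius and multiply the other radius by $4L+1$.
The enlarged ball $B(z,r_z)$ contains the discarded one.
A ball that has been enlarged $k$ times contains $k+1$ points, so $k<n$.
\end{proof}

We always apply this lemma on the quotient by $\mathbb L$.

\begin{lemma}\label{lem:initial}
Assume \ref{A1}, and let $a,u$ be smooth initial data as in \ref{A2}.
For small $\e$ there are a tissue and masses that satisfy \ref{A3}, with a constant independent of $\e$.
\end{lemma}

\begin{proof}
Let $\psi_i=\frac12b_i\cdot U^{-1}b_i$.
For a point $z$, let $\psi_i^z$ be obtained by freezing $\theta$ and $U$ at $z$ and replacing $a$ by its linearization there.
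Then $\nabla(\psi_i^z-\psi_j^z)=R_{\theta(z)}(a_j-a_i)$.
So the sets on which $\psi_i^z$ is minimal form a Voronoi diagram for a fixed elliptic norm, and this diagram has the constant angle function $\theta(z)$.

Pass to units of $\e$, dividing the potentials by $\e^2$.
Only boundedly many labels compete for the minimum near $z$. For these, $\psi_i-\psi_i^z=O(\e)$ in $C^2(B(z,C))$.
Consider the set of points where three of the $\psi_i$ are within $C_1\e$ of the minimum.
The three labels are $1$-separated and lie within $O(\e)$ of an ellipse of bounded size and eccentricity, so they span a triangle of area at least $c$.
The set is therefore a union of pieces of diameter $O(\e)$, with boundedly many pieces in each unit disc.

Apply Lemma~\ref{lem:cover} with $L=2$ and a small constant radius to one point of each piece.
Put $\widehat\psi_i=\chi\psi_i^z+(1-\chi)\psi_i$ near each center $z$, where $\chi$ is a cutoff that equals $1$ on $B(z,3r_z)$ and is supported in $B(z,4r_z)$. Elsewhere put $\widehat\psi_i=\psi_i$.
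Let $E_i$ be the set where $\widehat\psi_i$ is minimal.

The bound $|\widehat\psi_i-\psi_i|\le C\e$ does not depend on $C_1$.
For large $C_1$, all junctions therefore lie in the discs $B(z,2r_z)$. There the partition is an exact Voronoi diagram with $\omega=\theta(z)$.
Elsewhere two cells meet along smooth arcs, with $\omega=\theta+O(\e)$ and $\omega_s=O(\e)$.

Comparison with the diagram frozen at $X(a_i)$ shows that $E_i$ lies between two discs of fixed radii about this point.
It also shows that $\nabla(\widehat\psi_i-\widehat\psi_j)\cdot(x-X(a_i))\ge c$ on $\Gamma_{ij}$. So $E_i$ is a star-shaped Jordan domain.
Return to the original units and set $m_i=\widehat u(0,a_i)|E_i|$.
\end{proof}

\section{A local estimate for approximate transport maps}\label{app:MA}

We use the following standard facts; see \cite[Chapters~2--3]{Figalli}.
For a constant $d>0$ and continuous data on $\partial B_1$, the equation $\det D^2\psi=d$ has a unique convex Alexandrov solution, and the comparison principle holds.
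In two dimensions this solution is smooth in $B_1$.
Suppose it is uniformly close to a quadratic solution $P$ with $\lambda^{-1}\le D^2P\le\lambda$.
Then Pogorelov's and the Evans--Krylov estimates, followed by Schauder estimates for $\psi-P$, give $\|\psi-P\|_{C^3(B_{1/2})}\le C(\lambda)\|\psi-P\|_{L^\infty(B_1)}$.

Let $\lambda\ge1$ and $R=6\lambda^2$, and let $A$ be symmetric with $\lambda^{-1}\le A\le\lambda$.
We consider measurable maps $\mathbf a\colon\R^2\to\R^2$ for which there is a function $\phi$ with
\begin{equation}\label{eq:subgradient}
 \phi(y)\ge\phi(x)+\mathbf a(x)\cdot(y-x)-\delta\qquad(x,y\in B_R),
\end{equation}
and which satisfy, for all Lipschitz functions $\zeta$ supported in $B_{3\lambda}$,
\begin{equation}\label{eq:push}
 \Bigl|\int_{\R^2}\zeta(\mathbf a(x))\di x-\frac1{\det A}\int_{\R^2}\zeta\di\alpha\Bigr|\le\delta\,\|\nabla\zeta\|_\infty .
\end{equation}

\begin{lemma}\label{lem:MA}
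Assume in addition that $\mathbf a(0)=0$, that $|\mathbf a-Ax|\le\mathsf E$ on $B_R$, and that $|\mathbf a|\ge3\lambda$ outside $B_R$.
If $\mathsf E+\delta\le c(\lambda)$, there is a symmetric matrix $A'$ with $\det A'=\det A$ and
\[
 |A'-A|\le C(\mathsf E+\delta^{1/12}),\qquad
 |\mathbf a(x)-A'x|\le C\bigl(\mathsf E|x|^2+\delta^{1/12}\bigr)\quad\text{on }B_{1/4},
\]
where $C$ depends only on $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: A comparison solution.}
Replace $\phi(y)$ by $\sup_{x\in B_R}\{\phi(x)+\mathbf a(x)\cdot(y-x)\}$.
This changes $\phi$ by at most $\delta$, makes it convex, and preserves \eqref{eq:subgradient}. Normalize $\phi(0)=0$.
Summing \eqref{eq:subgradient} in both directions along a segment divided into about $\delta^{-1/2}$ pieces gives
\[
 |\phi-\tfrac12x\cdot Ax|\le C(\mathsf E+\sqrt\delta)\quad\text{on }B_2 .
\]
In particular, $\partial\phi(B_1)$ and $\mathbf a(B_1)$ lie in $B_{2\lambda}$.
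Let $\psi$ solve $\det D^2\psi=\det A$ in $B_1$ with $\psi=\phi$ on $\partial B_1$.
By the facts above,
\begin{equation}\label{eq:C3}
 \|\psi-\tfrac12x\cdot Ax\|_{L^\infty(B_1)}+\|\psi-\tfrac12x\cdot Ax\|_{C^3(B_{1/2})}\le C(\mathsf E+\sqrt\delta).
\end{equation}

\emph{Step 2: Distance between $\phi$ and $\psi$.}
Put $s=\sqrt\delta$ and $\psi_\pm=(1\pm s)\psi\mp s\max_{\partial B_1}|\phi|$. Then $\psi_+\le\phi\le\psi_-$ on $\partial B_1$.
A star denotes the Legendre transform over $\overline{B_1}$. These transforms are $1$-Lipschitz.

Let $\zeta_+=(\phi^*-\psi_+^*)_+$.
If $\zeta_+(\alpha)>0$, then the maximum defining $\phi^*(\alpha)$ is attained at a point $x'$ with $\psi_+(x')>\phi(x')$.
This point is interior, so $\alpha\in\partial\phi(x')\subset B_{2\lambda}$.
For $x\in B_1$, the definitions and \eqref{eq:subgradient} give
\[
 \zeta_+(\mathbf a(x))\le(\psi_+-\phi)_+(x)+\delta,\qquad
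 \zeta_+(\nabla\psi_+(x))\ge(\psi_+-\phi)_+(x).
\]
Now let $x\in B_R\setminus B_1$ and $\alpha=\mathbf a(x)$, with $\zeta_+(\alpha)>0$.
The convex function $\phi(y)-\alpha\cdot y$ is minimal at $x'$, and it is within $\delta$ of its minimum at $x$.
The same then holds at the point where $[x',x]$ crosses $\partial B_1$. This gives $\zeta_+(\alpha)\le\delta$.
Outside $B_R$ we have $\zeta_+(\mathbf a)=0$.
Changing variables by $\nabla\psi_+$ and using \eqref{eq:push}, we obtain
\[
 (1+s)^2\int_{B_1}(\psi_+-\phi)_+\di x\le\frac1{\det A}\int\zeta_+\di\alpha\le\int_{B_1}(\psi_+-\phi)_+\di x+C\delta .
\]

Next let $\zeta_-=(\psi_-^*-\phi^*)_+$.
It can be positive only at points $\nabla\psi_-(x)$ with $x\in B_1$, and there it is at most $(\phi-\psi_-)_+(x)$.
Also $\zeta_-(\mathbf a(x))\ge(\phi-\psi_-)_+(x)-\delta$ on $B_1$.
Apply \eqref{eq:push} to $\zeta_-$ times a cutoff that equals $1$ on $B_{2\lambda}$. This gives
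\[
 \int_{B_1}(\phi-\psi_-)_+\di x-C\delta\le\frac1{\det A}\int\zeta_-\di\alpha\le(1-s)^2\int_{B_1}(\phi-\psi_-)_+\di x .
\]
Together, these estimates yield $\|\phi-\psi\|_{L^1(B_1)}\le C(s+\delta/s)\le C\sqrt\delta$.

\emph{Step 3: Conclusion.}
Both $\phi$ and $\psi$ are Lipschitz on $B_{3/4}$, so $|\phi-\psi|\le C\delta^{1/6}$ on $B_{1/2}$.
Using \eqref{eq:subgradient} with $|y-x|=\delta^{1/12}$, together with \eqref{eq:C3}, we get $|\mathbf a-\nabla\psi|\le C\delta^{1/12}$ on $B_{1/4}$.
In particular, $|\nabla\psi(0)|\le C\delta^{1/12}$.
The assertion follows from \eqref{eq:C3} with $A'=D^2\psi(0)$.
\end{proof}

% The period cell, as written in Theorem 2.3.
\end{document}
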